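\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Hypocoercivity and optimal decay to the lake at rest for the
Saint-Venant equations with Ch\'ezy and Manning friction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inviscid shallow water equations with quadratic bottom friction are studied in a closed
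basin, allowing for shocks, dry banks, and data of any size. For banks sloping towards a single
lake, the relative energy of every one-dimensional entropy solution is shown to be $O(t^{-2})$
under Ch\'ezy's law and $O(t^{-3/2})$ under Manning's law. The estimates are uniform for bounded
initial energy, and neither exponent can be improved. In two dimensions the rate $t^{-2}$ is
obtained for weak solutions with Ch\'ezy friction whose depth stays bounded in $L^3$. No decay rate
for weak solutions appears to have been known for either law. The proofs rest on a comparison with
a moving reference state in the Wasserstein distance and on a renormalization of the momentum.
\end{abstract}

\section{Introduction}

This paper determines how fast water in a closed basin comes to rest according to the standard
model of hydraulics. The model is the Saint-Venant system for the depth $h$ and the velocity $u$,
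with bottom topography and the turbulent friction $h^{1-\alpha}|u|u$. The exponent $\alpha=1$ gives
Ch\'ezy's law and $\alpha=4/3$ gives Manning's law. Solutions form shocks, and their shoreline moves.
The friction does not see the potential energy, it vanishes upon linearization at the state of rest,
and in Manning's case it is singular where the bottom runs dry.

Earlier decay results avoid at least one of these features. For linear friction $hu$ and a flat
bottom, bounded entropy solutions converge exponentially on an interval \cite{PZ} and approach a
Barenblatt profile on the line \cite{HPW}. Without source terms, periodic entropy solutions decay,
but the compactness proof of \cite{CF} gives no rate. Nonlinear drag has been treated for the tide
equations with linearized transport and positive depth \cite{CGK}, and for a $p$-system without
vacuum \cite{CSZ}. Closest to our setting is \cite{CCT}, where large solutions of damped Euler
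equations are shown to converge in the Wasserstein distance, assuming linear friction, uniformly
convex potentials, and a Lipschitz velocity. We are not aware of a rate for weak solutions with
Ch\'ezy or Manning friction.

We prove the energy decay rate $t^{-2/\alpha}$ for $1\le\alpha<2$ in one dimension, with no
smallness, regularity, or positivity assumption, and with an arbitrary shape of the bottom under
the lake. Two mechanisms compete. The energy of small waves decays like $t^{-2}$, whereas kinematic
wave theory \cite{LW} predicts a film of thickness $t^{-2/\alpha}$ on the banks. For Manning's law we
prove that the film does impose the slower rate. The two-dimensional result is restricted to
$0\le\alpha\le1$ and, for $\alpha>1/2$, it requires an integral bound on the depth. Manning's law
in two dimensions remains open.

As is usual in hypocoercivity \cite{DMS}, the missing dissipation is recovered from an auxiliary
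functional, and as in \cite{CCT,FPS} the exact nonlinear energy is kept, so that the data may be
large. Our auxiliary functional is the derivative of a squared Wasserstein distance, which is taken
from \cite{CCT} (see \cite{Lu} for a kinetic counterpart). We extend its differential inequality to
weak solutions. Convexity of the bottom is avoided by measuring the distance to a proximal point
in the sense of \cite{JKO}, instead of the equilibrium. For Manning's law the momentum is replaced by
an entropy from the family of \cite{LPT}, chosen to ignore slow thin layers.

Section 2 introduces the model and the notions of solution, with an existence result in one
dimension. The case $\alpha\le1$ is treated in Section 3 and the singular friction laws in Section 4.
Section 5 contains the lower bounds.

\section{The shallow water model -- weak and entropy solutions}

The basin $\Omega\subset\R^d$ is either $(0,1)$ or a bounded convex plane domain with $C^2$ boundary,
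with outer normal $n$ and diameter $R$. The bottom height $b\in C^2(\R^d)$ is bounded together with
its first and second derivatives, and $\lambda:=\|D^2b\|_\infty$. In suitable units the equations are
\begin{align}
 \partial_t h+\nabla\cdot(hu)&=0\,,\label{mass}\\
 \partial_t(hu)+\nabla\cdot\sigma+h\nabla b&=-F\,,\label{mom}
\end{align}
with $hu\cdot n=0$ on $\partial\Omega$, where
\[
 \sigma=hu\otimes u+\tfrac12h^2\,\Id\,,\qquad F=h^{1-\alpha}|u|u\,.
\]
We set $u=F=0$ where $h=0$. The volume $M=\int h\,dx>0$ is conserved, and $\cP$ denotes the set of
nonnegative functions in $L^2(\Omega)$ with this volume. Write $b_\pm=\max\{\pm b,0\}$. After adding
a constant to $b$, the \emph{lake at rest} $\bar h:=b_-$ belongs to $\cP$. The relative potential and
total energies are
\begin{align}
 \cV(h)&=\int_\Omega\Big(\tfrac12(h^2-\bar h^2)+b(h-\bar h)\Big)dx
        =\int_\Omega\Big(\tfrac12(h-\bar h)^2+b_+h\Big)dx\,,\nonumber\\
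 \cE&=\cV(h)+\int_\Omega\tfrac12h|u|^2dx\,.\label{energy}
\end{align}

A \emph{weak solution} is a pair with $h\ge0$, $h,\sqrt h\,u\in L^\infty(0,\infty;L^2(\Omega))$, and
$F$ integrable on bounded time intervals, such that
\begin{itemize}
\item its extension by zero satisfies \eqref{mass} in $(0,\infty)\times\R^d$;
\item for all $\varphi\in C^1_c((0,\infty)\times\overline\Omega;\R^d)$ with $\varphi\cdot n=0$,
\[
 \cM(\varphi):=\iint\big(hu\cdot\partial_t\varphi+\sigma:\nabla\varphi
 -(h\nabla b+F)\cdot\varphi\big)\,dx\,dt=0\,;
\]
\item \eqref{energy} agrees for a.e.\ $t$ with a function $\cE(t)$ satisfying
\begin{equation}\label{EI}
 \int_t^{t'}\!\!\int_\Omega u\cdot F\,dx\,d\tau\le\cE(t)-\cE(t')\,,\qquad 0\le t\le t'\,.
\end{equation}
\end{itemize}
Existence in this class is not discussed here. Constants $C,c>0$ may depend on $\Omega$, $b$, $\alpha$,
and on an upper bound $E_0>0$ for $\cE(0)$.

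\medskip
For $d=1$ and $1\le\alpha<2$ we use the weak entropies of \cite{LPT}. Let $\av{\cdot}$ be the average
with respect to $d\nu=\frac1{2\pi}\sqrt{4-z^2}\,dz$ on $[-2,2]$, and put
\[
 \xi=u+z\sqrt h\,,\qquad V=|u|+\sqrt h\,.
\]
Each $\psi\in C^2(\R)$ generates the entropy pair
\[
 \eta_\psi=h\av{\psi(\xi)}\,,\qquad q_\psi=u\eta_\psi+p_\psi\,,\qquad
 p_\psi=\tfrac12h^{3/2}\av{z\psi(\xi)}\,,
\]
and $\eta_\psi$ is convex in $(h,hu)$ if $\psi$ is convex. The choices $\psi=1,\xi,\xi^2/2$ give mass,
momentum, and energy. The walls are represented by extending $h,b$ evenly and $u$ oddly to
$\T=\R/2\mathbb Z$.

An \emph{entropy solution} with bounded data $h_0\ge0$, $u_0$ is a pair such that, on bounded time
intervals, $h\ge0$ and $u$ are bounded and $uF$ is integrable, and such that (with $h=0$ for $t<0$)
\begin{equation}\label{ent}
 \mu_\psi:=\eta_\psi(h_0,u_0)\,\delta_{t=0}-\partial_t\eta_\psi-\partial_xq_\psi
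 -\av{\psi'(\xi)}(hb'+F)\ge0\quad\mbox{on }\R\times\T
\end{equation}
for all convex $\psi\in C^2$ with $\psi'(0)=0$. The friction term makes sense, because
$V|F|\le2uF+2h^{5/2-\alpha}$. The usual definition also admits $\psi=\pm\xi$, that is, \eqref{mom}.
Our class therefore contains all entropy solutions in the usual sense. It also contains all vanishing
viscosity limits, for which we do not know whether friction can concentrate at dry states.

Three consequences of \eqref{ent} will be needed. First, with $\mu:=\mu_{\xi^2/2}$,
\begin{equation}\label{mu}
 |\mu_\psi|\le\|\psi''\|_\infty\,\mu\qquad\mbox{if }\psi'(0)=0\,,
\end{equation}
since $\|\psi''\|_\infty\xi^2/2\pm\psi$ is convex. Second, \eqref{mass} holds, and the energy is given
for a.e.\ $t$ by
\begin{equation}\label{EE}
 \cE(t)=\cE(0)-\tfrac12\int_{[0,t)\times\T}(uF\,dx\,d\tau+d\mu)\,.
\end{equation}
Third, for $\psi=\xi^{2j}$ we have $\av{\psi'}F\ge0$, so that
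$(\int_\T h\av{\xi^{2j}}dx)^{1/2j}$ exceeds its initial value by at most $(2M)^{1/2j}\|b'\|_\infty t$.
The limit $j\to\infty$ gives
\begin{equation}\label{Linf}
 |u|+2\sqrt h\le\big\||u_0|+2\sqrt{h_0}\big\|_\infty+\|b'\|_\infty t\,.
\end{equation}

\begin{thm}[Entropy solutions]\label{thm:ex}
Let $d=1$ and $1\le\alpha<2$. For all bounded data there exists a global entropy solution in the sense
of \eqref{ent}.
\end{thm}

\begin{proof}
Add $\eps\partial_x^2h$ and $\eps\partial_x^2(hu)$ to the right hand sides of \eqref{mass}, \eqref{mom}
on $\T$, and mollify $b$, $u_0$, and $h_0+\eps$, keeping the symmetry. The regions
$|u|+2\sqrt h\le\mathrm{const}$ are invariant for the viscous system without sources \cite{DiP}, and the
friction points into them. Hence \eqref{Linf} holds. The depth solves a linear parabolic equation in
divergence form with bounded drift and stays positive, so that the solution is global.

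The viscous entropy identity for $\psi=\xi^2/2$ bounds $uF$ and
$\eps((\partial_xh)^2+h(\partial_xu)^2)$ in $L^1$ on bounded time intervals. Convex approximations of
$\psi=|\xi|$ do the same for $\av{\sgn\xi}F\ge0$. This quantity equals $|F|$ where $|u|\ge2\sqrt h$, and
$|F|\le4h^{2-\alpha}$ elsewhere. Thus $F$ is bounded in $L^1$. For every $\psi\in C^2$, the expression
$\partial_t\eta_\psi+\partial_xq_\psi$ is now the sum of a term bounded in $L^1$ and of
$\eps\partial_x^2\eta_\psi$, which tends to zero in $H^{-1}$. Being bounded in $W^{-1,\infty}$, it is
precompact in $H^{-1}_{\rm loc}$ by Murat's lemma. By \cite{LPS}, a bounded family $(h,u)$ with this
property has a subsequence along which $(h,hu)$ converges a.e.

Finally, let $\psi$ be convex with $\psi'(0)=0$. Then $\av{\psi'}F\ge0$ where $|u|\ge2\sqrt h$, and
$\av{\psi'}F=O(h^{5/2-\alpha})$ elsewhere. Its lower limit is therefore nonnegative on the limiting dry
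set, and Fatou's lemma yields \eqref{ent}.
\end{proof}

\section{Hypocoercivity}

The dissipation in \eqref{EI} vanishes for $u=0$, whatever the shape of the surface. Such a state is
stationary only if $h\nabla(h+b)=0$. We denote by $\mathcal S$ the set of Lipschitz functions in $\cP$
with this property. For a general bottom it contains more than $\bar h$, since the water may be shared
between several lakes. Rates will be proven under the following assumptions, where level sets are
taken in $\overline\Omega$.
\begin{itemize}
\item[($A_1$)] The lake $\{b<0\}$ is connected.
\item[($A_2$)] There is a field $w\in C^1(\overline\Omega;\R^d)$ with $w\cdot n\le0$ on $\partial\Omega$
and $w\cdot\nabla b<0$ on $\{b\ge0\}$.
\end{itemize}
Thus the banks have a downhill direction everywhere. Every convex $b$ qualifies, with $w=x_0-x$ for a
minimum point $x_0$. Islands are covered by a weaker condition, which follows from ($A_2$) by
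rescaling $w$.
\begin{itemize}
\item[($A_2'$)] There is a field $w\in C^1(\overline\Omega;\R^d)$ with $w\cdot n\le0$ on $\partial\Omega$
and $w\cdot\nabla b\le-|w|^2$ on $\{b\ge0\}$. At each zero of $w$ in this set, $b>0$ and
$\nabla\cdot w>0$.
\end{itemize}
For example, suppose that $\partial_nb>0$ on $\partial\Omega$ and that the critical points in $\{b\ge0\}$
are nondegenerate maxima or saddles with $b>0$. Then $w=-B(x)\nabla b$ works, with a small positive
definite matrix $B$, scalar near $\partial\Omega$, such that $\tr(BD^2b)<0$ at these points.

\begin{thm}[Decay to the lake at rest]\label{thm:main}
Let $d\in\{1,2\}$ and $0\le\alpha\le1$, and let $(h,u)$ be a weak solution with
\begin{equation}\label{H}
 N:=\sup_{t\ge0}\int_t^{t+1}\!\!\int_\Omega h^{1+2\alpha}\,dx\,d\tau<\infty\,.
\end{equation}
Then, with $C$ depending only on $\Omega,b,\alpha,E_0,N$:
\begin{enumerate}
\item For any $b$, the kinetic energy $\cE(t)-\cV(h(t))$ and the $L^2$-distance of $h(t)$ from
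$\mathcal S$ tend to zero.
\item Under {\rm($A_1$), ($A_2'$)}, $\cE(t)\le C(1+t)^{-1/2}$.
\item Under {\rm($A_1$), ($A_2$)}, $\cE(t)\le C(1+t)^{-2}$.
\end{enumerate}
\end{thm}

For $\alpha\le1/2$, condition \eqref{H} follows from the energy bound.

Let $W$ be the quadratic Wasserstein distance between densities of volume $M$, and set
\[
 \cD(t)=\cE(t)-\cE(t+1)\,,\qquad \cK(t)=\int_t^{t+1}\!\!\int_\Omega h|u|^2dx\,d\tau\,.
\]
By \eqref{mass} and \cite[Theorem 8.3.1]{AGS}, $h$ has a weakly continuous representative, for which
\begin{equation}\label{cont}
 W^2(h(t),h(\tau))\le\cK(t)\quad\mbox{for }t\le\tau\le t+1\,.
\end{equation}
Weak lower semicontinuity and the monotonicity of $\cE$ give $\cV(h(t))\le\cE(t)$ for all $t\ge0$.

The proof of Theorem \ref{thm:main} has three ingredients. The first one compares the solution with an
arbitrary fixed profile.

\begin{lem}\label{lem:virial}
Let $(h,u)$ be a weak solution, $h_*\in\cP$, and $y(t)=\frac12W^2(h(t),h_*)$. Then, in the sense of
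distributions,
\[
 y''\le\cV(h_*)-\cV(h)+\lambda y+\int_\Omega\big(h|u|^2+R|F|\big)dx\,.
\]
\end{lem}

\begin{proof}
We first note that
\begin{equation}\label{inward}
 \cM(\varphi)\le0\qquad\mbox{if }\varphi\cdot n\le0\mbox{ on }\partial\Omega\,.
\end{equation}
Indeed, let $r$ be the distance from $\partial\Omega$. The field
$\varphi_j=\varphi-(1-jr)_+^2(\varphi\cdot\nabla r)\nabla r$ is tangential. Since $\sigma\ge0$ and
$\varphi\cdot\nabla r\ge-C_\varphi r$, we have
$\sigma:\nabla\varphi_j\ge\sigma:\nabla\varphi-C_\varphi|\sigma|1_{jr<1}$, and \eqref{inward} follows as
$j\to\infty$.

A superscript $\eps$ denotes convolution with a standard mollifier in $t$ and with
$\varrho_\eps(x)=c_\eps\exp(-\sqrt{1+|x/\eps|^2})$ in $x\in\R^d$. As $\Omega$ is bounded, $h^\eps$ is
comparable to $\varrho_\eps$ for fixed $\eps$, and all derivatives of the mollified quantities are
$O(\varrho_\eps)$. Hence $v:=(hu)^\eps/h^\eps$ is bounded with all its derivatives, and its flow
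$X(\tau;t,x)$ transports $h^\eps$. By Jensen's inequality,
\[
 \Sigma:=\sigma^\eps-h^\eps v\otimes v\ge\tfrac12(h^\eps)^2\,\Id\,.
\]
Fix $t$. By the theorems of Brenier and McCann \cite{McC,Vil}, the optimal map
$Y:\R^d\to\overline\Omega$ from $h^\eps(t)$ to $h_*$ is the gradient of a convex function, and the density
$\nabla Y$ of the nonnegative matrix measure $DY$ satisfies $h^\eps=h_*(Y)\det\nabla Y$ a.e. The function
$y_\eps=\frac12W^2(h^\eps,h_*)$ is touched from above at $\tau=t$ by
$\frac12\int|X(\tau;t,x)-Y(x)|^2h^\eps(t,x)\,dx$, whose second derivative there equals
\[
 \ell_\eps:=\int h^\eps|v|^2dx
 +\int\big(\partial_t(hu)^\eps+\nabla\cdot(h^\eps v\otimes v)\big)\cdot(x-Y)\,dx\,.
\]
By the convexity of $\Omega$, the field $\varrho_\eps*(Y-x)=\varrho_\eps*Y-x$ points inwards on
$\partial\Omega$ and is bounded by $R$ in $\Omega$. Multiplying it by the time mollifier and using
\eqref{inward}, we obtain
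\[
 \ell_\eps\le\int\tr\sigma^\eps dx-\int\Sigma:DY+\int(h\nabla b)^\eps\cdot(Y-x)\,dx+R\int|F|^\eps dx\,.
\]
The arithmetic-geometric mean inequality gives $\tr\nabla Y\ge d+1-1/\det\nabla Y$, whence
\[
 \int\Sigma:DY\ge\frac{d+1}2\int(h^\eps)^2dx-\frac12\int h_*^2\,dx\,.
\]
In the gravity term we may replace $(h\nabla b)^\eps$ by $h^\eps\nabla b$ with an error $O(\eps)$, and then
use
\begin{equation}\label{semi}
 \nabla b(x)\cdot(Y-x)\le b(Y)-b(x)+\tfrac\lambda2|Y-x|^2\,.
\end{equation}
Altogether $\ell_\eps\le L_\eps(t)$, with the continuous function
\[
 L_\eps=\int\Big(\tr\sigma^\eps-\frac{d+1}2(h^\eps)^2+\frac12h_*^2+b(h_*-h^\eps)+R|F|^\eps\Big)dx
 +\lambda y_\eps+C\eps\,.
\]
The upper symmetric second derivative of the continuous function $y_\eps$ is thus everywhere at most
$L_\eps$. This implies $y_\eps''\le L_\eps$ in distributions. It remains to let $\eps\to0$, recalling that
$\tr\sigma=h|u|^2+\frac d2h^2$.
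\end{proof}

With $h_*=\bar h$ the term $\lambda y$ could not be absorbed. We therefore choose a profile close to the
solution. For Lipschitz functions let
\[
 \cI(h)=\int_\Omega h|\nabla(h+b)|^2dx\,.
\]

\begin{lem}\label{lem:prox}
Let $\Lambda>0$ and $h\in\cP$. There is $h_*\in\cP$, with Lipschitz constant at most
$\|\nabla b\|_\infty+4\Lambda R$, such that
\[
 \cV(h_*)+2\Lambda W^2(h,h_*)\le\cV(h)\,,\qquad \cI(h_*)=16\Lambda^2W^2(h,h_*)\,.
\]
\end{lem}

\begin{proof}
Let $h_*$ minimize the convex, coercive, lower semicontinuous functional
$f\mapsto\cV(f)+2\Lambda W^2(h,f)$ on $\cP$. This gives the inequality. By Kantorovich duality the
functional is the maximum of
\[
 \cV(f)+4\Lambda\int_\Omega(\phi f+\phi^ch)\,dx\,,\qquad
 \phi^c(x')=\min_{x\in\overline\Omega}\big(\tfrac12|x-x'|^2-\phi(x)\big)\,,
\]
over the compact convex set of $R$-Lipschitz functions $\phi$ vanishing at a given point. This expression
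is concave and continuous in $\phi$, so the minimax theorem provides a saddle point $(h_*,\phi)$.
Minimality in $f$ means $h_*=(\mathrm{const}-b-4\Lambda\phi)_+$. Maximality means that $\phi$ is a
Kantorovich potential, so that $\int h_*|\nabla\phi|^2dx=W^2(h,h_*)$.
\end{proof}

The third ingredient is a functional inequality. For uniformly convex $b$ it is a generalized Sobolev
inequality \cite{CJMTU}. The difficulty is that the weight in $\cI$ vanishes on an unknown set.

\begin{lem}\label{lem:coer}
Let $h\in\cP$ be Lipschitz. Under {\rm($A_1$), ($A_2'$)}, $\cV(h)\le C(\cI(h)+\cI(h)^{1/2})$. Under
{\rm($A_1$), ($A_2$)}, $\cV(h)\le C\cI(h)$.
\end{lem}

\begin{proof}
Write $\cI=\cI(h)$, $s=h+b$, and $g=h-\bar h$. The density of $\cV$ is
$e=\frac12g^2+b_+h=\frac12(s^2-b_+^2)$. The function
\[
 \Phi=\tfrac12s^2h-\tfrac16s^3+\tfrac16b_+^3=\tfrac16g^2(2h+b_-+3b_+)\ge0
\]
satisfies
\begin{equation}\label{Phi}
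 \nabla\Phi=sh\nabla s-e\nabla b\,,\qquad s^2h\le C(\Phi+e)\,.
\end{equation}

\emph{The banks.} Choose $0<\ell<-\min_{\overline\Omega}b$ such that $w\cdot\nabla b<0$ on
$\{|b|\le2\ell\}$. Put $v=e^{-Kb}w$ and $\gamma=-v\cdot\nabla b$. By ($A_2'$) and compactness, for large $K$,
\[
 \nabla\cdot v\ge c\,,\qquad |v|^2\le C\min\{1,\gamma\}\qquad\mbox{on }\{b\ge-2\ell\}\,.
\]
Let $\chi=\min\{1,(2+b/\ell)_+\}$ and $\Omega_\pm=\{\pm g>0\}$. The function $\Phi1_{\Omega_\pm}$ is
Lipschitz, and $\int\nabla\cdot(\chi\Phi1_{\Omega_\pm}v)\,dx\le0$. By \eqref{Phi} this yields
\[
 \int_{\Omega_\pm}\chi(c\Phi+\gamma e)\,dx\le C\int_{\Omega_\pm\cap\{b\le-\ell\}}\Phi\,dx
 +\cI^{1/2}\Big(\int_{\Omega_\pm}\chi s^2h|v|^2dx\Big)^{1/2}.
\]
Since $\chi s^2h|v|^2\le C\chi(\Phi+\gamma e)$, we conclude that
\begin{equation}\label{bank}
 \int_{\Omega_\pm\cap\{b\ge-\ell\}}(\Phi+\gamma e)\,dx\le C\cI+C\int_{\Omega_\pm\cap\{b\le-\ell\}}\Phi\,dx\,.
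\end{equation}
The integrand on the left is at least $cg^2$, because $\gamma\ge c$ for $|b|\le2\ell$ and
$\Phi\ge\ell g^2$ for $b\ge2\ell$.

\emph{The lake.} By ($A_1$), there is a connected set $O\supset\Omega\cap\{b\le-\ell\}$, which is a finite
union of intersections of $\Omega$ with open balls, such that $\ell':=-\sup_Ob>0$. On $O$ the Poincar\'e
inequality $\int f^2\le C\int|\nabla f|^2$ holds for functions vanishing on at least half of $O$. Let
\[
 G=(s+\ell')_+^{3/2}-(\ell')^{3/2}\,.
\]
On $O$ we have $g=s\ge\min b$ and $h\ge s+\ell'$. Hence $G$ has the sign of $g$ there, and
\[
 g^2+\Phi\le CG^2\ \mbox{ on }O\,,\qquad\int_O|\nabla G|^2dx\le\tfrac94\cI\,.
\]
With \eqref{bank} we arrive at
\begin{equation}\label{pm}
 \int_{\Omega_\pm}(g^2+\gamma b_+h)\,dx\le C\cI+C\int_OG_\pm^2\,dx\,.
\end{equation}

\emph{The water level.} One of the functions $G_\pm$ vanishes on half of $O$. For this sign the right hand
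side of \eqref{pm} is at most $C\cI$. Since $\int g\,dx=0$, it follows that $\|g\|_1\le C\cI^{1/2}$. Also
$\|g\|_1\le2M$. On half of $O$ we have $|s|\le2\|g\|_1/|O|$, and therefore $|G|\le C_1\cI^{1/2}$. The
Poincar\'e inequality for $(|G|-C_1\cI^{1/2})_+$ gives $\int_OG^2dx\le C\cI$. Now \eqref{pm}, used for both
signs, shows that
\[
 \int_\Omega(g^2+\gamma b_+h)\,dx\le C\cI\,.
\]
Under ($A_2$), $\gamma\ge c$ on $\{b\ge0\}$. In general we use $\int b_+h\,dx\le C\|g\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\omega\ge0$ be the translate to $(t,t+1)$ of a fixed test function with integral one. Then
\begin{equation}\label{mono}
 \cE(t)\le\cD(t)+\int\omega\,\cV(h)\,d\tau+C\cK(t)\,.
\end{equation}
We test Lemma \ref{lem:virial} with $\omega$, noting that $y\le W^2(h(t),h_*)+\cK(t)$ on $(t,t+1)$ by
\eqref{cont}. H\"older's inequality, \eqref{EI}, and the identities
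\[
 h|u|^2=(u\cdot F)^{2/3}(h^{1+2\alpha})^{1/3}\,,\qquad|F|=(u\cdot F)^{2/3}(h^{1-\alpha})^{1/3}
\]
bound $\cK(t)$ and $\int_t^{t+1}\!\int|F|$ by $C\cD(t)^{2/3}$. As $\cD\le E_0$, there is a constant
$\Lambda>0$ such that, with $\kappa=2/3$,
\begin{equation}\label{key}
 \cE(t)\le\cV(h_*)+\Lambda W^2(h(t),h_*)+C\cD(t)^\kappa\qquad\mbox{for all }t\ge0,\ h_*\in\cP\,.
\end{equation}
The rest of the proof uses only \eqref{key}, for some $0<\kappa<1$. Let $h_*(t)$ be given by Lemma
\ref{lem:prox}, applied to $h(t)$. Then
\[
 \cV(h_*)+2\Lambda W^2(h(t),h_*)\le\cV(h(t))\le\cE(t)\,,
\]
and comparison with \eqref{key} gives
\begin{equation}\label{all}
 W^2(h(t),h_*)+\cI(h_*)+\big(\cE(t)-\cV(h_*)\big)\le C\cD(t)^\kappa\,.
\end{equation}

The right hand side tends to zero, since $\cE$ is monotone and nonnegative. So does the kinetic energy,
which is bounded by the third term. Every sequence of times tending to infinity has a subsequence along
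which $h_*$ converges uniformly, and the limit lies in $\mathcal S$ because
$\|\nabla h_*^2/2+h_*\nabla b\|_1^2\le M\cI(h_*)$. By \eqref{all}, $h(t)$ converges weakly to the same limit,
with convergence of $\cV$, and hence strongly in $L^2$. This proves the first statement.

Lemma \ref{lem:coer} and \eqref{all} imply $\cE(t)^{1+\beta}\le C\cD(t)$, where $1+\beta=1/\kappa$ under
($A_2$) and $1+\beta=2/\kappa$ under ($A_2'$). This is a difference inequality of Nakao's type \cite{Nak}.
By convexity, as long as $\cE(t+1)>0$,
\[
 \cE(t+1)^{-\beta}-\cE(t)^{-\beta}\ge\beta\,\cE(t)^{-1-\beta}\cD(t)\ge c\,,
\]
and therefore $\cE(t)\le C(1+t)^{-1/\beta}$.
\end{proof}

\section{Manning friction}

For $\alpha>1$ the dissipation no longer controls $\|F\|_1$: a thin slow layer can exert a large force and
dissipate very little. In one dimension the entropy inequalities overcome this, and they also make
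\eqref{H} unnecessary.

\begin{thm}[Unconditional decay in one dimension]\label{thm:1d}
Let $d=1$ and $1\le\alpha<2$. Every entropy solution satisfies the first statement of Theorem
\ref{thm:main}. Under {\rm($A_1$), ($A_2$)},
\[
 \cE(t)\le C(1+t)^{-2/\alpha}\,,\qquad t\ge0\,,
\]
where $C$ depends only on $b$, $\alpha$, and $E_0$.
\end{thm}

We need a periodic version of Varadhan's interaction identity (see \cite{GP}).

\begin{lem}\label{lem:inter}
Let $\partial_t\eta_i+\partial_xq_i=r_i$, $i=1,2$, on $(t,t')\times\T$, with bounded functions $\eta_i,q_i$
and finite measures $r_i$. If $\|\eta_i\|_{L^\infty_tL^1_x}\le A$ and if $\|q_i\|_{L^1}$ and the total
variation of $r_i$ are at most $B$, then
\[
 \Big|\iint(\eta_1q_2-\eta_2q_1)\,dx\,d\tau\Big|\le CA(A+B)
\]
with an absolute constant $C$.
\end{lem}

\begin{proof}
By mollification we may assume smoothness. Let $S$ be the sawtooth function on $\T$ with
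$S'=\delta_0-\frac12$ and $|S|\le\frac12$. The quantity $\iint S(x-x')\eta_2(x)\eta_1(x')\,dx\,dx'$ is
bounded by $A^2$. Its time derivative is $\int(\eta_1q_2-\eta_2q_1)\,dx$, up to terms bounded by
$A\sum_i\int(|q_i|+|r_i|)\,dx$.
\end{proof}

For the entropy pairs generated by $\psi_1\ge0$ and $\psi_2=\rho\psi_1$, with a nondecreasing function
$\rho$, symmetrization gives
\begin{equation}\label{J}
 \eta_1q_2-\eta_2q_1=\frac{h^{5/2}}4\iint(z-z')\big(\rho(\xi)-\rho(\xi')\big)\psi_1(\xi)\psi_1(\xi')
 \,d\nu(z)\,d\nu(z')\,,
\end{equation}
where $\xi'=u+z'\sqrt h$. The integrand is nonnegative. Lower bounds are obtained by keeping only
$z,z'\in[1,2]$ if $u\ge0$, and $z,z'\in[-2,-1]$ if $u<0$. On these sets $V\le|\xi|,|\xi'|\le2V$.

Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on
$[2,\infty)$. For $0<\delta\le1$ we define the \emph{renormalized momentum} and its companions by
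\[
 \psi^\delta(\xi)=\xi\,\vartheta\big(|\xi|/\sqrt\delta\big)\,,\qquad
 m_\delta=\eta_{\psi^\delta}\,,\quad p_\delta=p_{\psi^\delta}\,,\quad
 \theta_\delta=\av{(\psi^\delta)'(\xi)}\,.
\]

\begin{lem}\label{lem:ren}
With constants independent of $\delta$,
\[
 |m_\delta|\le Ch|u|\,,\qquad p_\delta\ge0\,,\qquad|p_\delta-\tfrac12h^2|\le C\delta h\,,\qquad
 h|\theta_\delta-1|\le C\sqrt{\delta h}\,.
\]
Every entropy solution satisfies, for $t>0$,
\begin{equation}\label{ren}
 \partial_tm_\delta+\partial_x(um_\delta+p_\delta)+\theta_\delta hb'=r_\delta\,,\qquad
 |r_\delta|\le C\delta+C\delta^{-\alpha/2}(uF+\mu)\,.
\end{equation}
\end{lem}

\begin{proof}
The first two bounds hold because $\nu$ is even and $\psi^\delta$ is odd, nondecreasing, and uniformly
Lipschitz. The difference $\psi^\delta(\xi)-\xi$ is $O(\sqrt\delta)$ and supported in
$|\xi|\le2\sqrt\delta$, a set of $\nu$-measure at most $C\sqrt{\delta/h}$. This gives the other two.

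We have $r_\delta=-\mu_{\psi^\delta}-\theta_\delta F$, and $|\mu_{\psi^\delta}|\le C\delta^{-1/2}\mu$ by
\eqref{mu}. The factor $\theta_\delta$ is bounded, and it vanishes unless $|u|\ge\sqrt\delta/2$ or
$h\ge\delta/16$. In the first case $|F|\le2\delta^{-1/2}uF$. In the second case
\[
 |F|=h^{(1-\alpha)/3}(uF)^{2/3}\le C\delta^{1/3}(\delta^{-\alpha/2}uF)^{2/3}
 \le C\delta+C\delta^{-\alpha/2}uF\,.
\]
Finally, $\delta^{-1/2}\le\delta^{-\alpha/2}$.
\end{proof}

The next estimate takes the place of \eqref{H}.

\begin{lem}\label{lem:kin}
Every entropy solution satisfies $\cK(t)\le C\cD(t)^{2/(2+\alpha)}$.
\end{lem}

\begin{proof}
Let $k=2-2/\alpha\in[0,1)$. Choose a positive even $\psi_1\in C^2$ with $\psi_1=|\xi|^k$ for $|\xi|\ge1$,
and let $\psi_2=\xi\vartheta(|\xi|)$. The ratio $\psi_2/\psi_1$ is nondecreasing and equals
$\xi|\xi|^{-k}$ for $|\xi|\ge2$. So \eqref{J} is nonnegative, and at least $ch^3V^k$ where $V\ge2$.

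Both pairs satisfy $|\eta_i|+|q_i|\le Ch(1+V^2)$, which is bounded in $L^\infty_tL^1_x$ by the energy. Their
sources are bounded by $C(1+h+uF+\mu)$. For $\psi_2$ this is \eqref{ren} with $\delta=1$. For $\psi_1$ it
follows from \eqref{mu} and from $|\av{\psi_1'}|\le C\min\{1,|u|\}$, which holds since $\psi_1'$ is odd,
bounded, and Lipschitz. Lemma \ref{lem:inter} and \eqref{EE} now give
$\int_t^{t+1}\!\int h^3|u|^k\le C$. We conclude by H\"older's inequality, since
\[
 hu^2=(uF)^{2/(2+\alpha)}\big(h^3|u|^k\big)^{\alpha/(2+\alpha)}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
It suffices to prove \eqref{key} with $\kappa=2/(2+\alpha)$. By density we may assume that $h_*$ is
continuous and positive on $[0,1]$. The optimal map $Y(\tau,\cdot)$ from $h(\tau)$ to $h_*$ is determined by
$\int_0^Yh_*=\int_0^xh$. It is locally Lipschitz in $(\tau,x)$, with
\[
 \partial_\tau Y+u\,\partial_xY=0\,,\qquad\partial_xY=h/h_*(Y)\,.
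\]
The displacement $\varphi=Y-x$ vanishes at $x=0,1$, and $\int h\varphi^2dx=2y$, with $y$ as in Lemma
\ref{lem:virial}. We test \eqref{ren} with the Lipschitz function $\omega\varphi$, extended by zero:
\[
 \iint\omega\big(p_\delta(\partial_xY-1)-\theta_\delta hb'\varphi\big)
 =\iint\big(\omega\,um_\delta-\omega'm_\delta\varphi\big)-\iint\omega\varphi\,dr_\delta\,.
\]
For $a>0$ the number $\min\{a-1,1\}$ lies in $[-1,1]$ and is at least $1-1/a$. Taking $a=\partial_xY$ and
using Lemma \ref{lem:ren} and \eqref{semi}, we find
\begin{align*}
 p_\delta(\partial_xY-1)&\ge p_\delta\min\{\partial_xY-1,1\}\ge\tfrac12h^2-\tfrac12h\,h_*(Y)-C\delta h\,,\\
 -\theta_\delta hb'\varphi&\ge h\big(b-b(Y)\big)-Ch\varphi^2-C\delta\,.
\end{align*}
The sum of the right hand sides has integral at least $\cV(h)-\cV(h_*)-Cy-C\delta$. Moreover
$|m_\delta\varphi|\le Ch(u^2+\varphi^2)$. With \eqref{EE} and \eqref{cont} we obtain
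\[
 \int\omega\,\cV(h)\,d\tau\le\cV(h_*)+\Lambda W^2(h(t),h_*)
 +C\big(\cK(t)+\delta+\delta^{-\alpha/2}\cD(t)\big)
\]
for a constant $\Lambda$. Choose $\delta=(\cD(t)/E_0)^\kappa$, or let $\delta\to0$ if $\cD(t)=0$. Then
\eqref{mono} and Lemma \ref{lem:kin} give \eqref{key}.
\end{proof}

\section{Optimality of the rates}

Small waves show that the exponent $2$ for Ch\'ezy's law cannot be raised. Take $d=1$, $b=-1$, $h_0=1$, and
$u_0=\eps\sin\pi x$. Along characteristics, the Riemann invariants and their $x$-derivatives change at a rate
$O(\|(h-1,u)\|_{C^1}^2)$. Hence a classical solution of size $O(\eps)$ exists up to the time $c/\eps$, and
it can be continued by Theorem \ref{thm:ex}. Since $\cE(0)=\eps^2/4$ and $\cE'=O(\eps^3)$, we have
$\cE(c/\eps)\ge\eps^2/8$ for small $c$.

For Manning's law the slowest process is the drainage of the banks.

\begin{thm}[Slow drainage]\label{thm:low}
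Let $d=1$ and $\alpha=4/3$, and assume that $b>0$ and $b'=-1$ on an interval $[0,2a]$. There is $c>0$ such
that, for small $\eps$, every entropy solution with the data
\[
 h_0=\eps1_{(0,2a)}+(1-2a\eps/M)\bar h\,,\qquad u_0=0\,,
\]
satisfies $\cE(0)\le C\eps$ and $\cE(c\,\eps^{-2/3})\ge c\,\eps$.
\end{thm}

The bottom $b=\frac12-x$ satisfies this assumption as well as ($A_1$), ($A_2$). Thus $t^{-3/2}$ cannot be
replaced by $o(t^{-3/2})$ in the uniform estimate of Theorem \ref{thm:1d}.

The bound on $\cE(0)$ is immediate. In the following $1\le T\le\eps^{-2/3}$ and $\hat V=\min\{V,1\}$. We
first show that states of large depth are rare on the bank.

\begin{lem}\label{lem:rare}
Let $Z(j,\ell)=\int_0^T\!\int_{|x|<\ell}h^3V^2\hat V^j\,dx\,dt$. There is an integer $j_0$ such that
$Z(j_0,a)\le C\eps^2$.
\end{lem}

\begin{proof}
By \eqref{EE} and \eqref{Linf}, for $t\le T$,
\[
 \int_{|x|<2a}h(1+V^2)\,dx\le C\eps\,,\qquad\iint(uF+d\mu)\le C\eps\,,\qquad1+V\le CT\,.
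\]
Given $j\ge0$, put $k=j+8$, $\psi_1=|\xi|^{k+1}(1+\xi^2)^{-k/2}$, and $\psi_2=\xi\psi_1$. Both functions have
bounded second derivatives, $|\eta_i|\le Ch(1+V^2)$, and \eqref{J} is at least $ch^3V^2\hat V^{2k}$.
Furthermore,
\[
 |q_i|+|\av{\psi_i'}|(h+|F|)\le C(1+V)\hat V^k\big(h+hV^2+|F|\big)\le C\,uF+CT\,h^3V^2\hat V^j\,.
\]
To see the last inequality, consider the factor $h+hV^2+|F|$. For $h\ge1$ it is at most $3h^3V^2$. For
$h\le1$ and $|u|\ge\sqrt h$ it is at most $C|F|$, while $(1+V)\hat V^k\le4|u|$. For $h\le1$ and
$|u|\le\sqrt h$ it is bounded, while $\hat V^8\le64h^3V^2$.

Let $a\le\ell'<\ell\le2a$. We multiply both pairs by a cutoff in $x$, equal to one for $|x|\le\ell'$ and
supported in $|x|<\ell$. Lemma \ref{lem:inter} and \eqref{mu} give
\[
 Z(2j+16,\ell')\le C\eps\big(\eps+TZ(j,\ell)\big)\le C\eps^2+C\eps^{1/3}Z(j,\ell)\,.
\]
Since $Z(0,2a)\le CT^9\le C\eps^{-6}$, the claim follows after $24$ steps.
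\end{proof}

On the bank, gravity and friction balance at the velocity $U=h^{2/3}$. We construct an entropy whose
derivative with respect to the momentum almost vanishes there. It is an approximate version of the entropy
extension of Chen, Levermore, and Liu \cite{CLL}.

\begin{lem}\label{lem:film}
There is a convex function $\psi=\Psi-\Gamma$, with $\Psi\in C^2$ even and convex, $\Gamma\in C^2$ odd and
nondecreasing, $\psi(0)=0$, and $|\psi'|\le C\min\{|\xi|,1\}$, such that for small $h$ and all $u$
\[
 \av{\psi'(\xi)}(F-h)\ge cP-Ch^3\,,\qquad q_\psi\ge\tfrac14h^{8/3}-ChP\,,
\]
where $P=|F-h|\min\{|u-U|,1\}$.
\end{lem}

\begin{proof}
The function $f\mapsto\av{|f+z|^{4/3}}$ is even, and it is smooth near $f=0$ because the density of $\nu$ is
smooth near $z=0$. Write it as $K_0+K_2f^2+O(f^4)$. Let $\Gamma'$ be
$(|\xi|^{4/3}-K_2\xi^2)/K_0$, multiplied by an even cutoff on so small a scale that $\Gamma'\ge0$,
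$|\Gamma''|\le\frac12$, and $\Gamma'=0$ for $|\xi|\ge1$. Let $\Psi=\xi^2/2$ for $|\xi|\le1$, continued
convexly with bounded derivative.

Put $\Theta(h,u)=\av{\psi'(\xi)}$. At $u=U$ we have $\xi=\sqrt h\,(h^{1/6}+z)$, and therefore
\[
 \Theta(h,U)=U-K_0^{-1}\big(K_0h^{2/3}+K_2h-K_2h+O(h^{4/3})\big)=O(h^{4/3})\,.
\]
Also $\partial_u\Theta\ge0$ everywhere and $\partial_u\Theta\ge\frac12$ for $|u|\le\frac12$. The difference
$F-h=h^{-1/3}(|u|u-U^2)$ has the sign of $u-U$, and its modulus is comparable to
$h^{-1/3}(|u|+U)|u-U|$. Hence
\[
 \Theta\,(F-h)\ge2cP-Ch^{4/3}|F-h|\,.
\]
The last term is at most $cP$ in modulus, unless $|u-U|\le Ch^{4/3}$, in which case it is $O(h^3)$. This is
the first inequality.

The moments of $\nu$ satisfy $\av{|z|^{p+2}}=\frac{4(p+1)}{p+4}\av{|z|^p}$, so that
$\av{|z|^{10/3}}=\frac74K_0$. At $u=U$ and as $h\to0$ we obtain
\[
 q_\Psi=\tfrac12hU^3+h^2U\sim h^{8/3}\,,\qquad U\eta_\Gamma=O(h^{17/6})\,,\qquad
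 p_\Gamma\sim\frac{3\av{|z|^{10/3}}}{14K_0}\,h^{8/3}=\frac38\,h^{8/3}\,.
\]
Together with $|q_\psi|+|\partial_uq_\psi|\le ChV^2$ this gives
\[
 q_\psi\ge\tfrac12h^{8/3}-Ch(u^2+h)\min\{|u-U|,1\}\,.
\]
If $|u-U|\le c_0U$, with $c_0$ small, the error is at most $\frac14h^{8/3}$. Otherwise
$|F-h|\ge ch^{-1/3}(u^2+U^2)\ge c(u^2+h)$, and the error is at most $ChP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $\phi=(a-x)_+^{j_0+5}$ on $(0,1)$, and let $\psi$ be given by Lemma \ref{lem:film}. We claim that
\begin{equation}\label{loc}
 \int_0^T\!\!\int_0^a\Big(|\phi'|q_\psi+\phi\av{\psi'}(F-h)\Big)dx\,dt
 \le\int_0^a\phi\,\eta_\psi(\eps,0)\,dx\le C\eps^2\,.
\end{equation}
With $\chi_k=\min\{kx,1\}$, test $\mu_\psi\ge0$ with $\phi\chi_k$, extended by zero, and $\mu_\Psi\ge0$ with
half the even extension of $\phi(1-\chi_k)$. In the sum, the terms containing $\chi_k'$ contribute
$\iint\phi\chi_k'q_\Gamma$ to the left hand side. This is nonnegative, because $u\eta_\Gamma\ge0$ and
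$p_\Gamma\ge0$ for odd nondecreasing $\Gamma$. Letting $k\to\infty$ and using $\eta_\psi\ge0$, we get
\eqref{loc}.

Consider the integrand of \eqref{loc}. Where $h\le c_1(a-x)$, we have $|\phi'|h\le Cc_1\phi$ and
$\phi h^3\le c_1^{1/3}|\phi'|h^{8/3}$. For small $c_1$, Lemma \ref{lem:film} bounds the integrand from below
by $\frac18|\phi'|h^{8/3}$ there. On the complementary set,
\[
 \phi+|\phi'|\le C\min\{h,1\}^{j_0+4}\,,\qquad
 |q_\psi|+|F|+h+h^{8/3}\le C\min\{h,1\}^{-4}h^3V^2\,,
\]
so that the same lower bound holds with an error $Ch^3V^2\hat V^{j_0}$. Lemma \ref{lem:rare} and
\eqref{loc} therefore imply
\[
 \int_0^T\!\!\int_0^a|\phi'|h^{8/3}\,dx\,dt\le C\eps^2\,.
\]
Since $h|u|=(uF)^{1/3}(h^{8/3})^{5/12}$, the continuity equation and H\"older's inequality give
\[
 \int_0^a\phi\,h(T)\,dx\ge\eps\int_0^a\phi\,dx-C\eps^{1/3}\eps^{5/6}T^{1/4}
 =\eps\Big(\int_0^a\phi\,dx-C(\eps^{2/3}T)^{1/4}\Big)\,.
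\]
For $T=c\,\eps^{-2/3}$ with small $c$, the right hand side is at least a positive multiple of $\eps$. As
$b>0$ on $[0,a]$, so is $\cV(h(T))\le\cE(T)$.
\end{proof}

\end{document}
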